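# The active bijection is not a one-way permutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The refined active bijection of Gioan and Las Vergnas matches the reorientations of an ordered oriented matroid with the subsets of its ground set. From subsets to reorientations it is computed in a single pass. The other direction contains oriented matroid programming, and its authors compared it to a one-way function. We prove that it is never one-way in the usual, average-case sense. For every ordered oriented matroid on n elements, realizable or not and however degenerate, a deterministic pivoting algorithm finds the active basis of a uniformly random reorientation with O(n⁴) expected queries to sign tableaux. The reason is that each step of the algorithm almost determines its input. We also prove a weaker asymmetry for graphs: the fully optimal spanning tree of a bipolar digraph is P-hard to compute, whereas the inverse map needs only logarithmic space.

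**Summary**

1. Introduction
2. Preliminaries
3. Changing the role of one element
4. Computing the active basis by updates
5. The average cost - Recovering the reorientation from a passage
6. A counterpart for graphs - Parallel complexity
7. Detailed example of K₃

## 1. Introduction

The Tutte polynomial of an ordered oriented matroid M on E has one expansion in terms of basis activities and another in terms of orientation activities. Gioan and Las Vergnas [7, 8, 9] explain their equality by attaching to M its *active basis* α(M). Applied to all reorientations −_A M, this gives a permutation A ↦ α_M(A) of 2^E, the *refined active bijection*.

The two directions of this permutation look very different. To recover A from its image, one reads the fundamental circuits and cocircuits of a single basis. To compute α(M), one decomposes M into bounded regions of minors and of their duals, and solves in each a problem that contains linear programming. This "one way function" feature is stressed in [8, 9].

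For a permutation, being one-way has a standard meaning: inversion is hard on a uniformly random input. Our main result is that this never happens here. An algorithm is given one basis, and it may ask for the *tableau* of any basis, that is, its signed fundamental circuits and cocircuits.

**Theorem 1.1.** *There is a deterministic algorithm that computes the active basis of any ordered oriented matroid and has the following property. For every ordered oriented matroid M on n elements, and for A uniformly distributed in 2^E, the expected number of tableau queries on input −_A M is O(n⁴), with an absolute constant. The expected running time is polynomial. The same bounds hold for computing α_M(A).*

The oriented matroid and its ordering are arbitrary, and only A is random. We assume neither realizability, nor the Euclidean property, nor general position.

The algorithm keeps a basis that is optimal for a lexicographic program. It modifies this program O(n²) times, one element at a time. Section 3 shows that each modification can be carried out along a pivot path. Section 4 chooses the modifications so that the parts of the active partition split off one after another, each with its fully optimal basis. Section 5 shows that a step of one of these paths determines A up to a set of free signs. The free signs are accounted for by a packing of Boolean intervals, similar to Crapo's partition of 2^E.

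For graphs, α is computable in polynomial time [10]. Section 6 shows that the two directions nevertheless differ, unless P = NC.

**Theorem 1.2.** *Given an ordered digraph G, bipolar with respect to its smallest edge p, and an edge e, it is P-complete to decide whether e lies in the fundamental cocycle of p with respect to α(G). The inverse of the uniactive bijection of a graph is computable in logarithmic space.*

*Notes on the scope.* Two stronger questions are not settled here. The first is the worst-case complexity of α for general oriented matroids, which includes that of oriented matroid programming. That problem is more general than linear programming, recently shown by OpenAI to be strongly polynomial (see [14]). For another abstraction of linear programming, acyclic unique sink orientations, a superpolynomial lower bound is known [4]. The second question is the average cost over bounded reorientations alone. Corollary 5.3 answers it only when these are not too rare.

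*Notes on earlier work.* Averaging over reorientations is the sign-invariant model of linear programming. Haimovich [12] bounded the length of parametric paths in it. Adler and Megiddo [2], Adler, Karp and Shamir [1], and Todd [16] proved quadratic bounds for lexicographic pivoting. Todd's result covers oriented matroids under a nondegeneracy assumption, and it is the closest to ours. Our first phase follows these works, and our path argument is of the kind introduced by Lemke [13]. Optimal bases of generic programs also underlie the bijections of Backman, Santos and Yuen [3].

These results do not give the active basis, for two reasons. The lexicographic perturbation that defines α takes its signs from the input, so it cannot be fixed before A is drawn. Also, α is defined through minors that depend on A, and their orientations are conditioned on an event that may be exponentially unlikely. Sections 3.2, 4.2 and 5 deal with these two points.

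## 2. Preliminaries

### 2.1. Generalities

We refer to [5] for oriented matroids. Let E = [n] = {1, …, n} with its natural order. We write M(P) for the restriction to P, and B+e and B−e for B∪{e} and B∖{e}.

For a basis B, let C(B;e) be the fundamental circuit of e ∉ B, and let C\*(B;b) be the fundamental cocircuit of b ∈ B. They are signed so that e and b are positive. We have b ∈ C(B;e) if and only if e ∈ C\*(B;b), and the two signs are then opposite.

Let ∅ = F₀ ⊆ … ⊆ F_s = E, and call the sets F_i∖F_{i−1} *layers*, ordered from lowest to highest. Suppose that B meets each layer in a basis of M(F_i)/F_{i−1}. Then B is a basis of M, and the following standard property holds.

**Property 2.1.** *The circuit C(B;e) meets no layer above that of e, and the cocircuit C\*(B;b) meets no layer below that of b. Their intersections with the layer of e, respectively of b, are the signed fundamental circuit and cocircuit in the minor of that layer.*

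### 2.2. The active basis

An element is *active* if it is the smallest element of a positive circuit, and *dual-active* if it is the smallest element of a positive cocircuit. We use the following facts from [7, 8]; see [9, Section 4] for graphs. Let N be an ordered oriented matroid.

* **(A1)** If m is the greatest active element of N, and P is the union of the positive circuits with smallest element m, then α(N) = α(N(P)) ⊎ α(N/P).
* **(A2)** In this situation, α(N(P)) is the unique basis of N(P) that avoids m and such that, for each x ∈ P−m, the smallest element of the fundamental circuit or cocircuit of x is negative.
* **(A3)** α(N\*) is the complement of α(N).

The refined active bijection is α_M(A) = α(−_A M) △ (A∩O), where O is the set of active and dual-active elements of −_A M. The set O consists of the internally and externally active elements of the basis α(−_A M), so it can be read from one tableau. It therefore suffices to compute α.

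### 2.3. Some tools from oriented matroid programming

A *signed order* κ is a linear order on E together with a sign η_x for each x ∈ E. For a nonempty signed set X whose first element in this order is u, put κ(X) = η_u X_u.

A *frame* is a pair (J,K) of subsets of E such that some basis contains J and avoids K. Once a frame is fixed, only such bases are considered. The default frame is (∅,∅).

**Definition 2.2.** Fix a frame and two signed orders, the *cost* κ and the *capacity* ρ.

* B is *dual feasible* if κ(C(B;e)) = + for all e ∉ B∪K.
* B is *primal feasible* if ρ(C\*(B;b)) = + for all b ∈ B∖J.
* B is *optimal* for (κ,ρ) if it is both.
* The cost is *admissible* if κ(C) = + for every circuit C that avoids K and is nonnegative outside J.
* The capacity is *admissible* if ρ(D) = + for every cocircuit D that avoids J and is nonnegative outside K.

Duality exchanges cost with capacity and J with K. The next lemma is standard [5, Chapter 10]. We prove it to fix the conventions.

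**Lemma 2.3.**

*(a) There is at most one optimal basis.*

*(b) If a dual feasible basis exists, the cost is admissible. If a primal feasible basis exists, the capacity is admissible.*

*(c) Let L be a basis plus one element outside K, and let C be a signed circuit in L. If C∖J has both signs, then L contains zero or two primal feasible bases. Otherwise it contains at most one.*

*(d) Let I be a basis minus one element outside J, and let D be a signed cocircuit avoiding I. If D∖K has both signs, then zero or two dual feasible bases contain I. Otherwise at most one does, and there is one exactly when κ(C_e) = + for every e ∈ cl(I)∖(I∪K). Here C_e is the circuit in I+e with e positive.*

*Proof.* Take the lexicographic extension of M by an element g that has sign −ρ(D) in each cocircuit D [5, Section 7.2]. Then take the lexicographic coextension by an element h that has sign −κ(C) in each circuit C, with g ignored. For a basis B of M, put X = C(B+h;g) and Y = C\*(B+h;h). Then

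X_b = ρ(C\*(B;b)) for b ∈ B, and Y_e = κ(C(B;e)) for e ∈ E∖B.

(a) Let B ≠ B′ be optimal, with associated signed sets X, Y and X′, Y′. Eliminate g between X′ and −X. This gives a vector Z supported in B∪B′∪{h}, positive on B′∖B and negative on B∖B′. Orthogonality with Y forces Z_h = −, and orthogonality with Y′ forces Z_h = +.

(b) Let B be dual feasible, and let C avoid K and be nonnegative outside J. The set C∖B is nonempty, and both C and Y are positive on it. By orthogonality, h is negative in the lift of C, so κ(C) = +. The second assertion is dual.

(c) In the extension of M by g, the restriction to L+g has corank two, so it is realizable. Its linear dependencies with g-coordinate 1 form a real line whose direction has sign vector C. The bases in L are the sets L−u with u ∈ C∖J. Each corresponds to the point of the line where coordinate u vanishes. No other coordinate vanishes there, since ρ is never zero.

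The primal feasible bases thus correspond to the endpoints of the interval on which all coordinates outside J are nonnegative. If C∖J has both signs, this interval is empty or has two distinct endpoints. Otherwise it is empty or a half-line. It is then a half-line exactly when the coordinates in L∖(C∪J), which are constant, are positive.

(d) This is the dual of (c), including the last observation. ∎

## 3. Changing the role of one element

### 3.1. The update path

Fix a frame (J,K), an element j ∉ J∪K, and a basis B₀ that is optimal for (κ,ρ). Let κ′ differ from κ only in the position and the sign of j.

Call the primal feasible bases *vertices*. A *line* is a set B′+j, where B′ is dual feasible for the frame (J,K+j). The circuits in this condition avoid j, so κ and κ′ define the same lines. Let Γ be the bipartite graph that joins each vertex to the lines containing it.

**Proposition 3.1.** *The graph Γ has maximum degree at most two. If κ′ is admissible, the component of B₀ contains the optimal basis for (κ′,ρ). Otherwise no such basis exists.*

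*Proof.* A line contains at most two vertices, by Lemma 2.3(c). A vertex B that avoids j can lie only in the line B+j. A vertex B that contains j lies in at most two lines, by Lemma 2.3(d) for B−j and the frame (J,K+j). The last assertion is Lemma 2.3(b).

Suppose that κ′ is admissible. So is κ, by Lemma 2.3(b). Let λ be either of them, and call a line L *λ-good* if λ(C(L−j;j)) = +. For a vertex B, put

w_λ(B) = [B is optimal for (λ,ρ)] + #{λ-good lines containing B},

where the bracket is 1 or 0. If j ∉ B, the two terms are equal. If j ∈ B, then w_λ(B) counts the bases containing B−j that are dual feasible for λ. By Lemma 2.3(d), its parity does not depend on λ, since j ∉ cl(B−j).

Sum w_λ over the vertices of the component of B₀. Lines with two vertices contribute an even number. If a line L has only one vertex, then C(L−j;j) is nonnegative outside J, by Lemma 2.3(c). So L is λ-good for both values of λ. Hence the number of optimal bases in the component has the same parity for κ and κ′. For κ this number is one, by Lemma 2.3(a). ∎

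A *cost update at j* explores the whole component of B₀. It returns the new optimal basis, or it *fails* if there is none. A *capacity update at j* is the dual operation. The neighbours of a node of Γ are found with O(n) queries, by trying all relevant exchanges.

### 3.2. Passages and their Boolean intervals

Consider an edge of the explored component whose vertex contains j. Write this vertex as I+j and the line as I+j+f. We call (I,f) a *passage* of the update. It has the following properties.

* Both I+j and I+f are bases for the frame.
* ρ(C\*(I+j;x)) = + for every x ∈ I∖J.
* κ(C(I+f;x)) = + for every x ∉ I∪K∪{j,f}.

This list is self-dual, so the passages of a capacity update can be written in the same form. Vertices that avoid j have degree at most one. Hence an update with t passages explores at most t+3 nodes.

Now fix j ≠ f, and let I range over all sets avoiding j and f such that I+j and I+f are bases of M. For x ∉ {j,f}, put

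F_I(x) = C\*(I+j;x) if x ∈ I, and F_I(x) = C(I+f;x) if x ∉ I.

Note that j ∉ F_I(x). Call x *free* for I if x = min F_I(x). Let Fr(I) be the set of free elements. It depends only on the underlying matroid.

**Lemma 3.2.** *The families {I △ S : S ⊆ Fr(I)} are pairwise disjoint. In particular, Σ_I 2^{|Fr(I)|} ≤ 2^{n−2}.*

*Proof.* Let I ≠ I′, and let x be the greatest element of I △ I′, say x ∈ I. If x is free for I′, the circuit C(I′+f;x) lies in the basis I+f. If x is free for I, the cocircuit C\*(I+j;x) avoids the basis I′+j. Both are impossible. So x belongs to every member of the family of I and to no member of the family of I′. ∎

This is the argument behind Crapo's partition [6]. Here the internal and external activities are taken with respect to two different bases.

## 4. Computing the active basis by updates

In this section M is the input. Let σ_m be the natural order, with sign + on the elements ≤ m and sign − on the others.

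### 4.1. The first phase

We first find the optimal basis for (σ_n,σ_n). Let B⁰ be the given basis, and put

J_k = B⁰∖[k], K_k = (E∖B⁰)∖[k].

For the frame (J_k,K_k), the order σ_n is admissible as a cost. Indeed, a circuit that avoids K_k cannot lie in J_k, so its smallest element is in [k]. Dually, σ_n is admissible as a capacity.

The basis B⁰ is optimal for k = 0. Suppose that B is optimal for the frame (J_{k−1},K_{k−1}) and that k ∉ B⁰. Move k to the first position of the cost. Then B is optimal for the frame (J_k,K_k), since k occurs only in its own fundamental circuit. A cost update at k returns the cost to σ_n. If k ∈ B⁰, proceed dually. After n updates the frame is empty.

### 4.2. Splitting off one part of the active partition

Let N be a minor of M whose ground set R contains [m]. Suppose that we know its optimal basis for (σ_m,σ_m). By Lemma 2.3(b), N has no active or dual-active element greater than m.

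Assume that m is active. Let P be the union of the positive circuits of N that avoid [m−1]. This is the set P of (A1).

**Observation 4.1.** *A circuit of N that avoids [m−1] and is nonnegative outside P is contained in P.*

Indeed, compose the positive vector with support P with this circuit. The result is a nonnegative vector, and its support is a union of positive circuits avoiding [m−1].

**Definition 4.2.** For j ≥ m−1, let P_j = P∩[j]. Define two signed orders on R by listing blocks, each block being in natural order.

* The cost κ^j has blocks (R∩[j])∖P, then P_j, then R∖[j]. Its sign is + exactly on [m].
* The capacity ρ^j has blocks P_j, then R∖P_j. Its sign is + exactly on [m−1].

The algorithm does not know P in advance. It learns P_j as j increases.

**Lemma 4.3.** *Let j ≥ m and let B be optimal for (κ^j,ρ^j). Let Q be the union of the circuits C(B;e) for e ∈ P_j∖B. Then m ∉ B and P_j ⊆ Q ⊆ P.*

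*Proof.* Let b ∈ B∩P_j. Its sign in ρ^j is −, so b is not the first element of C\*(B;b). That first element is therefore some e ∈ P_j∖B with e < b, and then b ∈ C(B;e). This shows that m ∉ B and P_j ⊆ Q.

Next we show that C(B;e) avoids [m−1] for every e ∈ P∖B. Let Y be the composition, in increasing order, of the cocircuits C\*(B;b) with b ∈ B∩[m−1]. Consider a nonbasic e ≥ m whose circuit meets [m−1]. By dual feasibility the smallest element of this circuit is positive, so Y_e = −. All other elements ≥ m have sign zero in Y. Since Y is orthogonal to the positive circuits in P, it vanishes on P. This proves the claim.

Finally we show that C(B;e) ⊆ P, by induction on e ∈ P_j∖B. Let b ∈ C(B;e)∖P. By induction, C\*(B;b) contains no element of P_j smaller than e. So e is its first element for ρ^j, and e is negative in it by primal feasibility. Hence b is positive in C(B;e), and Observation 4.1 applies. ∎

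**Proposition 4.4.** *The sets P_j and the optimal bases for (κ^j,ρ^j), for j = m, …, n, can be computed with one update at m and at most two updates at each j > m.*

*Proof.* We have κ^m = σ_m, and ρ^m differs from σ_m only at m. Positive cocircuits avoid P, so ρ^m is admissible. One capacity update at m gives the case j = m.

Now let j > m. If j ∉ R, nothing changes. Otherwise let B be optimal for (κ^{j−1},ρ^{j−1}), and let Q be its set from Lemma 4.3. Put

J = Q∩B, K = Q∖B = P_{j−1}∖B.

*The case j ∈ Q.* Here j ∈ P∩B, so κ^j = κ^{j−1}. The element j occurs only in its own fundamental cocircuit, and this cocircuit meets P_{j−1}. Hence B remains optimal.

*The case j ∉ Q.* We work in the frame (J,K). For every basis of this frame, the circuits of the elements of K are the same as for B. So are the signed intersections with P_{j−1} of the cocircuits of the elements of J, and these intersections are nonempty. This gives:

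> (∗) Every basis of the frame satisfies the feasibility conditions at all elements of Q. This remains true when j is moved in either order, provided P_{j−1} stays first in the capacity.

Thus a basis that is optimal in this frame is also optimal in the empty frame.

Let κ′ be κ^{j−1} with j moved to the end of the first block. Perform the cost update at j from κ^{j−1} to κ′.

Suppose that j ∉ P. Let C be a circuit that avoids K and is nonnegative outside J. If κ′(C) ≠ κ^{j−1}(C), then C contains j and avoids [m−1], which contradicts Observation 4.1. So κ′ is admissible and the update succeeds. Since (κ′,ρ^{j−1}) = (κ^j,ρ^j), we are done.

Suppose that j ∈ P. A positive circuit in P through j has κ′-value −. By (∗) and Lemma 2.3(b), the update fails, and this tells us that j ∈ P. Now κ^j = κ^{j−1}. Starting again from B, perform the capacity update at j from ρ^{j−1} to ρ^j, in the same frame.

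To see that it succeeds, let D be a cocircuit that avoids J and is nonnegative outside K. Since K ⊆ cl(J), it avoids K as well. So D is positive, and it avoids P. Hence ρ^j(D) = ρ^{j−1}(D) = +, and ρ^j is admissible. ∎

**Proposition 4.5.** *If B is optimal for (κ^n,ρ^n), then B∩P = α(N(P)), and B∖P is optimal in N/P for (σ_{m−1},σ_{m−1}).*

*Proof.* Lemma 4.3 gives Q = P. So B∩P is a basis of N(P) that avoids m, and Property 2.1 applies to the layers P and R∖P.

The cost lists the upper layer first, and the capacity lists the lower layer first. Hence the first element of the fundamental circuit or cocircuit of any x is its smallest element in the layer of x. On R∖P, the feasibility conditions are therefore those of (σ_{m−1},σ_{m−1}) in N/P.

On P all signs are −, except the cost sign of m. Since m ∉ B, that sign affects only C(B;m). So the conditions on P−m are those of (A2). ∎

### 4.3. The algorithm

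```
Compute the optimal basis B of M for (σ_n, σ_n)        [Section 4.1]
N := M;  T := ∅
For m from n down to 1 do
    change the cost sign of m to −, by an update at m
    if this succeeds, do the same for the capacity sign of m
    if both succeed, let B be the resulting basis
    if the first fails                                 (external case)
        from B, compute P and the optimal basis B'
            for (κ^n, ρ^n)                             [Section 4.2]
        T := T ∪ (B'∩P);  B := B'∖P;  N := N/P
    if the second fails                                (internal case)
        from B, perform the dual construction; here N := N∖P
Return T
```

**Theorem 4.6.** *The algorithm returns α(M).*

*Proof.* We claim that at the start of round m the ground set of N contains [m], the basis B is optimal in N for (σ_m,σ_m), and α(M) = T ⊎ α(N).

By Proposition 3.1, the first update fails exactly when m is active in N. The second fails exactly when m is dual-active. If neither fails, the claim holds for m−1. Otherwise it follows from Proposition 4.5 and (A1), or from their duals by (A3).

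At the end, N has an optimal basis for (σ₀,σ₀). By Lemma 2.3(b) it has no positive circuit and no positive cocircuit. Every element of an oriented matroid lies in one or the other, so N is empty. ∎

At any time in this second phase, E is divided into layers. From lowest to highest they are:

* the external parts, in their order of removal;
* the ground set R of N;
* the internal parts, in the reverse of their order of removal.

The minor of the layer R is N. On each removed part, T is the active basis of the minor of that layer. So Property 2.1 applies to B∪T for every basis B of N. In particular, one query to M gives a tableau of N.

## 5. The average cost - Recovering the reorientation from a passage

Fix M and B⁰, and run the algorithm on −_A M.

Label each update of the first phase by its element. Label each update of the second phase by the round m, the element j, and its type. For each pair j ≥ m there are four types. For j = m these are the two sign changes and the initial update of each case. For j > m they are the two updates of each case. So there are at most 2n²+3n labels, and a run uses each label at most once.

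We record a passage (I₀,f) of the minor N as (I,f) with I = I₀∪T. Then I+j and I+f are bases of M.

**Lemma 5.1.** *Fix a label of the second phase and a pair (I,f). At most 4·2^{|Fr(I)|} sets A have (I,f) as a passage of the update with this label.*

*Proof.* By duality, assume that the update has j = m or belongs to the external case. Away from j, its cost and capacity agree with κ^{j−1} and ρ^{j−1}. When j = m, we read this with P_{j−1} = Q = ∅, so that both orders are natural. Consider a run in which the passage occurs, and write F(x) = F_I(x).

*Parents.* For x ∉ {j,f}, define π(x) ∈ F(x) as follows.

* If x lies in a removed part, π(x) is the smallest element of F(x) in that part.
* If x ∈ R∩I, it is the first element of F(x)∩R in the capacity.
* If x ∈ R∖I, it is the first element of F(x)∩R in the cost.

We claim that either x is free, or π(x) < x and the sign of π(x) in F(x) is prescribed.

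Let x lie in a removed part. If x is not the minimum of that part, then π(x) < x and π(x) is negative, by (A2) and (A3). Suppose that x is the minimum of an external part. Then x ∉ I, and F(x) lies in this part and in the external parts removed before it. Their elements are all ≥ x, so x is free. Dually, the minimum of an internal part belongs to I and is free.

Let x ∈ R. By the properties of a passage, and by (∗) if x ∈ Q, the sign of π(x) in F(x) equals its sign in the relevant signed order. There are three cases.

1. If x > j, everything that precedes x in either order is smaller than x.
2. If x < j and x ∈ Q, then x ∈ P_{j−1} and π(x) = min(F(x)∩P_{j−1}). For x ∉ I this uses F(x)∩R ⊆ Q.
3. If x < j and x ∉ Q, then x ∉ P. For x ∉ I, the element π(x) is the smallest element of F(x) in the first block of the cost. For x ∈ I, the cocircuit F(x) avoids Q, and π(x) = min(F(x)∩R).

In all cases π(x) ≤ x. Suppose that π(x) = x. Then the sign of x in the order is +, so x ≤ m. Cases 2 and 3, together with m ∉ I in case 2, give x = min(F(x)∩R). All removed elements exceed m, so x is free. This proves the claim.

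The function π is defined through the layers and the set P_{j−1}, which a priori depend on A. We show that the label and (I,f) determine them.

*The layers are determined.* The elements of [m]∪{j,f} lie in R. By the above, any other element is free exactly when it is the minimum of a removed part. That part is internal if this element is in I, and external otherwise. Parts are removed by decreasing minimum, so we know the list of layers and their order.

Each remaining element x has a smaller element of F(x) in its own layer, namely π(x). By Property 2.1, if x ∉ I then the layer of x is the highest layer meeting F(x)∩[x−1]. If x ∈ I, it is the lowest such layer. Induction on x determines all layers, and in particular R.

*The set P_{j−1} is determined.* Let j > m. This set equals Q∩[j−1]. It contains m, and it avoids f and [m−1]. Consider any other x ∈ R∩[j−1]. By cases 2 and 3, π(x) is smaller than x, and it lies in Q exactly when x does.

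Property 2.1 applies in N to the layers Q and R∖Q. So an element x ∉ I lies in Q exactly when all smaller elements of F(x)∩R do. An element x ∈ I lies in Q exactly when at least one of them does. Induction on x applies again.

*Conclusion.* The function π and the prescribed signs are the same for all A under consideration. The sign of π(x) in F(x) for −_A M is its sign for M multiplied by (−1)^{|A∩{x,π(x)}|}. So for a non-free x ∉ {j,f}, whether x ∈ A is determined by whether the smaller element π(x) is in A. Hence A is determined by its intersection with Fr(I)∪{j,f}. ∎

**Proposition 5.2.** *For each label, the expected number of passages is at most n−1.*

*Proof.* Fix f ≠ j. It suffices to show that there are at most 2^n pairs (A,I) for which (I,f) is a passage with this label. In the second phase this follows from Lemmas 5.1 and 3.2.

In the first phase we have f < j, and I∖[j] = J_j is fixed. For each x < j other than f, the smallest element of F_I(x) is positive. So A∩[j] is determined by its intersection with Fr(I)∪{j,f}. Thus each I occurs for at most 4·2^{|Fr(I)∩[j]|}·2^{n−j} sets A.

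The sets I △ S with S ⊆ Fr(I)∩[j] are all distinct, by Lemma 3.2. They agree outside [j], and they avoid j and f. Hence Σ_I 2^{|Fr(I)∩[j]|} ≤ 2^{j−2}, and the bound follows. ∎

*Proof of Theorem 1.1.* Correctness is Theorem 4.6. By Proposition 5.2, the expected number of explored nodes is at most (2n²+3n)(n+2). Each node requires O(n) queries and polynomial time. The value α_M(A) is then obtained as in Section 2.2. ∎

**Corollary 5.3.** *The average number of queries over any nonempty family 𝒜 of reorientations is O(n⁴·2^n/|𝒜|). In particular, the average cost of the uniactive bijection is polynomial whenever the beta invariant satisfies β(M) ≥ 2^n/n^{O(1)}. This includes all uniform oriented matroids of rank r with |n−2r| = O(√(n log n)).*

*Proof.* The total number of queries over all reorientations is O(n⁴·2^n). There are 2β(M) bounded reorientations [7]. In the uniform case, β(M) is the binomial coefficient C(n−2, r−1). ∎

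## 6. A counterpart for graphs - Parallel complexity

Let G be an ordered digraph that is bipolar with respect to its smallest edge p. Thus G is acyclic, and p joins its unique source to its unique sink. Every directed cocycle contains p.

By (A2) and (A3), T = α(G) is the spanning tree containing p in which the smallest edge of the fundamental cycle or cocycle of every other edge is negative. Regard signed cocycles as vectors in {0,±1}^E.

The next lemma is one form of the link between α and lexicographic optimization developed in [10].

**Lemma 6.1.** *The cocycle D = C\*(T;p) is the lexicographically greatest directed cocycle of G.*

*Proof.* For e ∈ D−p, the smallest edge of C(T;e) is p. It is negative there, so e is positive in D. Thus D is directed.

Let D′ be another directed cocycle. Expanding it in fundamental cocycles gives

D′ − D = Σ C\*(T;b), summed over b ∈ (T∩D′)−p.

Each summand is lexicographically negative, so the sum is too. ∎

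*Proof of Theorem 1.2.* Membership in P follows from [10].

For hardness, we use the greedy maximal independent set of an ordered bipartite graph H. Deciding membership in it is P-complete [15], and we recall why. Evaluating a layered monotone circuit with alternating layers of OR and AND gates is P-complete [11]. Let H be the graph of the wires on the gates and the true inputs, ordered by layers. Its greedy independent set consists of the true inputs, the false OR gates and the true AND gates.

Let H have colour classes U and W. Form a digraph G with vertices s, t and v⁻, v⁺ for each vertex v of H. Its edges are:

* p = (s,t);
* e_v = (v⁻,v⁺), (s,v⁻) and (v⁺,t), for each vertex v;
* (u⁺,w⁻), for each edge uw of H with u ∈ U and w ∈ W.

This digraph is bipolar with respect to p. Put p first, then the edges e_v in the order of H, then the remaining edges.

The directed cocycles are the cuts leaving sets S that contain s, avoid t and are closed under predecessors. If uw is an edge of H, such a cut cannot contain both e_u and e_w, because w⁻ ∈ S forces u⁺ ∈ S. Conversely, let Z be independent in H, and put

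S = {s} ∪ {u⁻ : u ∈ U} ∪ {u⁺ : u ∈ U∖Z} ∪ {w⁻ : w ∈ W∩Z}.

The cut leaving S is directed, and it contains e_v exactly when v ∈ Z.

By Lemma 6.1, e_v ∈ C\*(α(G);p) if and only if v is in the greedy independent set of H. The construction uses logarithmic space.

For the inverse map, let T be a uniactive spanning tree. For an edge x ≠ p, let π(x) < x be the smallest edge of its fundamental cycle or cocycle. The direction of x is determined by that of π(x) [9, Section 5.2]. Paths in a tree can be followed in logarithmic space, so π(x) and this relative direction can be computed in logarithmic space. To orient x, follow x, π(x), π²(x), … down to p, keeping one parity bit. ∎

## 7. Detailed example of K₃

An orientation of K₃ is described, up to reversing all edges, by the signs of its cycle on the edges 1, 2, 3. The table follows the algorithm on one orientation from each activity class.

| Cycle | Basis after the first phase | Second phase | α |
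|---|---|---|---|
| (+,−,+) | 12 | internal part 23 in round 2, internal part 1 in round 1 | 12 |
| (+,−,−) | 23 | internal part 123 in round 1 | 13 |
| (+,+,+) | 12 | external part 123 in round 1 | 23 |

Consider the last row, the directed triangle.

* In round 3, neither sign change affects the basis 12.
* In round 2, the capacity sign of 2 becomes −, and C\*(12;2) = (0,+,−) is no longer feasible. The update moves to the basis 13, for which C\*(13;3) = (0,−,+).
* In round 1, the cost update fails, since 1 is the smallest edge of a directed cycle. The capacity update of Proposition 4.4 moves to the basis 23. Its set Q is already 123, so no further update is needed.

The three results agree with the table for K₃ in [9, Section 7].
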